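# A SHORT CONSTRUCTION OF SUBGROUPS OF BIAUTOMATIC GROUPS WITH EXPONENTIAL ISOPERIMETRIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Baumslag, Bridson, Miller and Short that a biautomatic group can contain a finitely presented subgroup which is not of type $FP_3$ and has a strictly exponential isoperimetric function. The lower bound comes from one slim quadrilateral and one telescoping sum. It holds for the double of any hyperbolic group along an infinite, finitely generated normal subgroup of infinite index.

*Key words and phrases.* Biautomatic groups, hyperbolic groups, doubles, isoperimetric functions, distortion.

**1. Introduction.** A biautomatic group is of type $FP_\infty$ and satisfies a quadratic isoperimetric inequality. Baumslag, Bridson, Miller and Short [1] showed that a finitely presented subgroup can lose both properties. Their examples are built from doubles. If $C$ is a subgroup of $A$ and $a\mapsto\bar a$ is an isomorphism onto a second copy $\overline A$ of $A$, the *double of $A$ along $C$* is the amalgamated product
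$$D=\{A*\overline A;\ c=\bar c\ \ (c\in C)\}.$$

We prove the two main results of [1]. The first is Theorem 2 of that paper, where $A/C$ is also required to be biautomatic.

**Theorem 1.** *Let $A$ be a word hyperbolic group and let $C$ be an infinite, finitely generated normal subgroup of infinite index. Then the double of $A$ along $C$ is finitely presented, and its isoperimetric function is at least exponential.*

The second is Theorem 3 of [1].

**Theorem 2.** *There is a closed Riemannian manifold of non-positive curvature whose fundamental group $B$ is biautomatic and contains a finitely presented subgroup $G$ with the following properties: $G$ is not of type $FP_3$, and the isoperimetric function of $G$ is strictly exponential.*

Most of the work lies in the lower bound. As in [1], one shows that $C$ is exponentially distorted in $A$, and then that distortion forces area in $D$. We simplify both steps.

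For the first step, [1] follows the powers of an element of $A$. This calls on the existence of elements of infinite order in $C$ and in the automatic group $A/C$, the fact that cyclic subgroups of biautomatic groups are undistorted, the structure of centralizers in hyperbolic groups, and the stability of quasigeodesics. We need none of these results. We lift a geodesic segment from $A/C$, translate it by a long element of $C$, and use slim triangles to see that the two segments diverge at one end or the other. The idea of allowing either end comes from the flaring condition of Bestvina and Feighn [2]. Gersten [9], and Mj and Sardar ([11], Proposition 5.8), showed that flaring is necessary for hyperbolicity; the latter result covers extensions with hyperbolic kernel. Brady and Tran ([3], Lemma 4.3) have a related thin-triangle argument for free-by-free groups.

The inequality in the second step is known: see [5], III.$\Gamma$.6.20, and the related results in [4], §3 and [6], §6. The arguments in [1], [4] and [6] find paths or corridors crossing a van Kampen diagram. We use no diagrams, and instead write down a cochain and evaluate it on the relators. Estimating area by cochains is a standard method, developed by Gersten [9]. Our point is that for a double the cochain can be chosen so that the computation telescopes.

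We quote two pieces of background, both of which are also used in [1].

(i) Fundamental groups of closed hyperbolic manifolds are word hyperbolic. Word hyperbolic groups are finitely presented, satisfy a linear isoperimetric inequality, and are biautomatic. Finite direct products of biautomatic groups are biautomatic. (See [5] and [8].)

(ii) There is a closed hyperbolic 3-manifold which fibres over the circle [10]. We use no information about its monodromy.

**2. Elementary facts about doubles.** Fix a finite presentation of a group $H$. If a word $w$ represents the identity, $\operatorname{Area}(w)$ is the least $N$ such that $w$ is freely equal to a product of $N$ conjugates of relators and their inverses. The *isoperimetric function* $\Delta_H(n)$ is the greatest area of such a word of length at most $n$. It is *at least exponential* if $\Delta_H(n)\ge\alpha^n$ for some $\alpha>1$ and all large $n$, *at most exponential* if $\Delta_H(n)\le\beta^n$ for some $\beta$, and *strictly exponential* if both hold. These properties do not depend on the presentation. We write $|g|_X$ for word length with respect to a generating set $X$.

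Suppose that $A$ is finitely presented and $C\le A$ is finitely generated. Choose a finite presentation $\langle X\mid R\rangle$ of $A$ in which a subset $S\subseteq X$ generates $C$. The double then has the finite presentation
$$D=\langle X,\overline X\mid R,\ \overline R,\ s\bar s^{-1}\ (s\in S)\rangle. \tag{1}$$
Erasing the bars retracts $D$ onto $A$, so $A$ is a subgroup of $D$.

Our examples have $A/C\cong\mathbb Z$, and in this case the embedding from [1] and the upper bound are both routine. Let $F$ be the free group on $x,y$, and let $e:F\to\mathbb Z$ be the exponent sum in $x$.

**Lemma 3.** *Let $A$ be finitely presented, let $h:A\to\mathbb Z$ be an epimorphism with finitely generated kernel $C$, and let $D$ be the double of $A$ along $C$.*

(a) *$D$ is isomorphic to the kernel of the map $A\times F\to\mathbb Z$ given by $(a,w)\mapsto h(a)+e(w)$.*

(b) *If $A$ satisfies a polynomial isoperimetric inequality, then $\Delta_D$ is at most exponential.*

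*Proof.* Choose $t$ with $h(t)=1$. Then $A=C\rtimes\langle t\rangle$, so $D=C\rtimes F(t,\bar t)$, where both free generators act as $t$ does.

(a) The kernel in question projects onto $F$ with kernel $C\times1$. The basis $x^{-1},\,x^{-1}y$ of $F$ lifts to $(t,x^{-1}),\,(t,x^{-1}y)$, and both lifts act on $C$ as $t$ does. So we have the same semidirect product.

(b) Take $X=S\cup\{t\}$. For $s\in S$ and $\epsilon=\pm1$, include in $R$ a relation $t^\epsilon s=u_{s,\epsilon}t^\epsilon$, where $u_{s,\epsilon}$ is a word in $S$. Let $m\ge2$ bound the lengths of these words. Present $D$ by eliminating the generators $\bar s$ from (1).

Let $w$ be a word of length $n$ representing $1$ in $D$. Move each letter $t^{\pm1}$ or $\bar t^{\pm1}$ to the right past all the $S$-letters, starting with the rightmost. Each such pass costs at most one relator per $S$-letter, and multiplies the number of $S$-letters by at most $m$. At a total cost of at most $n(1+m+\dots+m^{n-1})\le nm^n$, we reach a word $uv$, where $u$ is a word in $S$ of length at most $nm^n$ and $v$ is a word in $t,\bar t$. Projecting to $F(t,\bar t)$ shows that $v$ is freely trivial. Hence $u=1$ in $A$, and its area is bounded by a polynomial in $nm^n$. □

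**3. The homological obstruction: Stallings' group.** As in [1], the failure of $FP_3$ will come from the group of Stallings [12]. What we need about it is well known, and can be checked directly.

**Example 1: Stallings' group.** Let $A_1=F\times F$, with factors generated by $x_1,y_1$ and $x_2,y_2$, and let $h(w_1,w_2)=e(w_1)+e(w_2)$. Put $z=x_1x_2^{-1}$ and $C_1=\langle y_1,y_2,z\rangle\le\ker h$. The element $x_1$ commutes with $y_2$ and $z$, and $x_1^{\pm1}y_1x_1^{\mp1}=z^{\pm1}y_1z^{\mp1}$. Since $x_1$ and $C_1$ generate $A_1$, it follows that $C_1$ is normal and $A_1=C_1\langle x_1\rangle$. Thus $\ker h=C_1$ is finitely generated.

Let $D_1$ be the double of $A_1$ along $C_1$. It is finitely presented by (1). The group $F\times F$ satisfies a quadratic isoperimetric inequality, so $\Delta_{D_1}$ is at most exponential by Lemma 3(b). By Lemma 3(a), $D_1$ is the kernel of the map $F^3\to\mathbb Z$ which restricts to $e$ on each factor.

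Consequently $D_1$ is the fundamental group of an infinite cyclic cover $Y$ of a product of three figure-eights. This is an aspherical 3-complex. The product of the three $y$-loops is a 3-torus whose fundamental group lies in $D_1$, so it lifts to infinitely many disjoint tori in $Y$. These carry linearly independent cellular 3-cycles, and $Y$ has no 4-cells. Hence $H_3(D_1;\mathbb Z)=H_3(Y;\mathbb Z)$ is not finitely generated. □

**4. Doubles with exponential isoperimetric functions.** We first deduce Theorem 2 from Theorem 1, and then prove Theorem 1.

**Example 2: A fibred 3-manifold.** Let $M$ be as in (ii) and put $A_2=\pi_1M$. The fibration gives an epimorphism $A_2\to\mathbb Z$ whose kernel $C_2$ is the fundamental group of a closed surface. So $C_2$ is finitely generated, and it is infinite because $A_2$ is not virtually cyclic. Let $D_2$ be the double of $A_2$ along $C_2$. By Lemma 3 and Theorem 1, $D_2$ is a finitely presented subgroup of $\pi_1M\times F$, and $\Delta_{D_2}$ is strictly exponential. □

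*Proof of Theorem 2.* Let $\Sigma$ be a closed orientable hyperbolic surface. Its fundamental group maps onto $F$, and therefore contains a copy of $F$. Thus
$$G=D_1\times D_2\ \le\ F^3\times(\pi_1M\times F)\ \le\ \pi_1(M\times\Sigma^4)=B.$$
The product metric on the closed manifold $M\times\Sigma^4$ has non-positive curvature, and $B$ is biautomatic by (i). Since $G$ retracts onto $D_1$, the group $H_3(G;\mathbb Z)$ is not finitely generated, so $G$ is not of type $FP_3$.

Present $G$ by combining finite presentations of $D_1$ and $D_2$ and making their generators commute. Then
$$\Delta_{D_2}(n)\ \le\ \Delta_G(n)\ \le\ n^2+\Delta_{D_1}(n)+\Delta_{D_2}(n).$$
For the first inequality, delete the generators of $D_1$ from a product of conjugates of relators. For the second, sort the letters of a word by factor and treat the two parts separately. Hence $\Delta_G$ is strictly exponential. □

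Theorem 1 rests on two lemmas. In the first, $A$ and $C$ are as in the theorem, and $S\subseteq X$ are as in §2. Choose $\delta\ge1$ so that, in the Cayley graph of $(A,X)$, each side of a geodesic triangle lies within $\delta$ of the union of the other two. We recall two immediate consequences.

(H1) *Each side of a geodesic quadrilateral lies within $2\delta$ of the union of the other three.* To see this, draw a diagonal.

(H2) *If an edge path $p$ has length at most $2^k$, where $k\ge0$ is an integer, then any geodesic with the same endpoints lies within $k\delta+1$ of $p$.* This is clear for $k=0$. For the inductive step, cut $p$ at a vertex into two paths of length at most $2^{k-1}$, and use the triangle formed by that vertex and the endpoints.

**Lemma 4.** *Let $c\in C$ satisfy $|c|_X>4\delta$. For every $n\ge1$ there is an element $g\in A$ with $|g|_X=n$ and*
$$|g^{-1}cg|_S\ \ge\ 2^{\,n/\delta-4}.$$

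*Proof.* Since $A/C$ is infinite, some word of length $2n$ in $X$ is a shortest representative of its image in $A/C$. Let $\gamma:[-n,n]\to\operatorname{Cay}(A,X)$ be the path with this label and with midpoint $\gamma(0)=1$. Its image in $A/C$ is a geodesic, and projection does not increase distances. Therefore $\gamma$ is a geodesic, and for each integer $i\in[-n,n]$,
$$|a|_X\ge|i|\quad\text{for all }a\in C\gamma(i)=\gamma(i)C. \tag{2}$$

Consider the translated geodesic $c\gamma$. We have $|c\gamma(i)|_X\ge|i|$ by (2), and $|c\gamma(i)|_X\ge|c|_X-|i|$ by the triangle inequality. Adding these gives $|c\gamma(i)|_X>2\delta$. So $c\gamma$ does not come within $2\delta$ of $1$.

Join corresponding ends of $\gamma$ and $c\gamma$ by geodesics to form a quadrilateral. By (H1), the point $1=\gamma(0)$ lies within $2\delta$ of one of the two new sides. This side is $[g,cg]$, where $g$ is $\gamma(n)$ or $\gamma(-n)$.

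Let $L=|g^{-1}cg|_S\ge1$. A shortest word in $S$ for $g^{-1}cg$ labels a path $p$ of length $L$ from $g$ to $cg$, all of whose vertices lie in $gC$. By (2) and (H2),
$$n\ \le\ d(1,p)\ \le\ 2\delta+\delta\lceil\log_2L\rceil+1\ \le\ \delta(\log_2L+4).\qquad\square$$

The second lemma needs neither hyperbolicity nor normality.

**Lemma 5.** *If a word $u$ in $X$ represents an element $b\in C$, then in the presentation* (1) *we have $\operatorname{Area}(u\bar u^{-1})\ge|b|_S$.*

*Proof.* Define $f:D\to\mathbb Z$ by $f(g)=|g|_S$ for $g\in C$, and $f(g)=0$ otherwise. For an edge path $p$ in the Cayley graph of (1), let $I(p)$ be the sum of the increments of $f$ along those edges of $p$ whose labels are unbarred. (Edges labelled $s$ and $\bar s$ are distinct.) Then $I$ is additive under concatenation and changes sign under reversal. In particular, it is unchanged by free reduction.

Consider a loop labelled by a relator and based at any vertex $g$. For a relator in $R$, the sum telescopes to $0$. For a relator in $\overline R$, the sum is empty. For $s\bar s^{-1}$ it is $f(gs)-f(g)$, which has absolute value at most $1$, because $g$ and $gs$ are either both in $C$ or both outside $C$.

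If the label of a loop $p$ is freely equal to a product of $N$ conjugates of relators and their inverses, then the contributions of the conjugating paths cancel, and so $|I(p)|\le N$. On the loop at $1$ labelled $u\bar u^{-1}$, the sum telescopes to $f(b)-f(1)=|b|_S$. □

*Proof of Theorem 1.* The double $D$ has the finite presentation (1). Since $C$ is infinite, we may fix $c\in C$ with $|c|_X>4\delta$. Given $n$, take $g$ as in Lemma 4, and represent $g^{-1}cg$ by a word $u$ in $X$ of length at most $2n+|c|_X$. By Lemma 5,
$$\Delta_D(4n+2|c|_X)\ \ge\ \operatorname{Area}(u\bar u^{-1})\ \ge\ |g^{-1}cg|_S\ \ge\ 2^{\,n/\delta-4}.$$
As $\Delta_D$ is non-decreasing, it is at least exponential. □

**5. Concluding remarks.** Biautomaticity of $Q=A/C$ is needed only if one wants to place the double of Theorem 1 inside a biautomatic group. This is done by the embedding of [1], Theorem 1: the retraction $D\to A$ is injective on $C$, which is the kernel of $D\to Q*Q$, so the two maps together embed $D$ in $A\times(Q*Q)$.

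Lemma 3(b) supplies the upper bound for both factors of $G$. It replaces the appeal in [1] to asynchronous automaticity for $D_2$, and also the separate cubic estimate for $D_1$. The isoperimetric function of $D_1$ is in fact quadratic [7], but an exponential bound is all that Theorem 2 requires.
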